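# Moving Newton Strata on a Fixed Projective Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $p$-divisible groups over a projective curve can have continuous moduli up to isogeny. For each odd prime $p$ we construct a smooth projective curve $Y$ over $\mathbf F_p$, a finite morphism $\pi:Y\to\mathbf P^1$, and an integer $H$ with the following property. For all but finitely many $t$ in any algebraically closed field $K$ of characteristic $p$, some $p$-divisible group of height $H$ over $Y_K$ changes its Newton polygon exactly on $\pi^{-1}(t)$. Thus one curve can have infinitely many Newton stratifications of bounded height. Moreover $F$-isocrystals, unlike étale covers, are not invariant under extensions of algebraically closed base fields. We also bound this failure: an $F$-isocrystal of rank $n$ on a curve of genus $g$ descends to an extension of the base field of transcendence degree at most $2gn^2$.

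## §1 Introduction

We fix a prime $p$ and an extension $k\subseteq K$ of algebraically closed fields of characteristic $p$. Let $X$ be a smooth, projective, connected curve over $k$ of genus $g$.

Vasiu [20] proposed that $F$-crystals over many base schemes involve only a "bounded infinite process", and he proved this when the base is a point. The first global case is the one of $X$. For étale $p$-divisible groups, Grothendieck's theorems on $\pi_1(X)$ (see [13, Exp. X]) give two strong forms of boundedness:

**(\*)** *every étale $p$-divisible group over $X_K$ is pulled back from $X$;*

**(\*\*)** *the étale $p$-divisible groups $D$ over $X$ of a given height have only finitely many truncations $D[p]$.*

For arbitrary $p$-divisible groups one has to work up to isogeny, as even a constant group can be moved by isogenies with kernel $\alpha_p$. Several results suggest that this is the only correction needed. Over a point, the analogue of (\*) is Dieudonné's classification. A curve carries only finitely many nilpotent indigenous bundles [16]. Abelian schemes over a curve form a bounded family up to isogeny [2]. Crystalline fundamental groups satisfy a Künneth formula [10].

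We show that both (\*) and (\*\*) fail up to isogeny, and that the failure is visible on the Newton stratification.

**1.1. Definitions.** **(a)** The *jump locus* $J(D)$ of a $p$-divisible group $D$ over $X_K$ is the finite set of points of $X(K)$ at which the Newton polygon of $D$ is not the generic one. It depends only on the $F$-isocrystal of $D$.

**(b)** An $F$-isocrystal over $X_K$ *descends* to a perfect field $K_0$, with $k\subseteq K_0\subseteq K$, if it is the pull back of an $F$-isocrystal over $X_{K_0}$.

**1.2. Main Theorem A (Moving Strata).** *Suppose $p\ge3$. There exist a smooth, projective, geometrically connected curve $Y$ over $\mathbf F_p$, a finite morphism $\pi:Y\to\mathbf P^1$, an integer $H$, and a finite set $\Sigma\subset\overline{\mathbf F}_p$ with the following property. For every $K$ and every $t\in K\setminus\Sigma$, there exists a $p$-divisible group $D_t$ over $Y_K$ of height $H$ such that*
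$$J(D_t)=\pi^{-1}(t).$$
*The $p$-rank of $D_t$ is $0$ on this fibre and is $H/2$ elsewhere.*

The curve $Y$ is given by an explicit equation in 2.7.

**1.3. Corollary.** *Suppose $p\ge3$.*

**(a)** *If $t\in K\setminus k$, then the $F$-isocrystal of $D_t$ does not descend to $k$, even after pull back to a finite cover of $Y_k$.*

**(b)** *The $p$-divisible groups of height $H$ over $Y_k$ define infinitely many Newton stratifications of $Y_k$. If one chooses a group $D$ in each of their isogeny classes, then infinitely many non-isomorphic $D[p]$'s occur.*

**(c)** *If $p\ge5$ and $k=\overline{\mathbf F}_p$, then the analogues of (a) and (b), for a suitable height, hold for every hyperelliptic curve over $k$ of genus at least $2$.*

**1.4. On the proof of Main Theorem A.** We use crystals with coefficients in $\mathbf Z_p[\lambda]$, where $\lambda^e=p$ and $e$ is large. Modulo a high power of $\lambda$, they are described by explicit equations over $K[[\lambda]]$ that involve the Cartier operator. We call their solutions *Cartier systems*. The *transfer principle* 3.2 says that every regular Cartier system gives a $p$-divisible group over the given curve, with a height that does not depend on the system.

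In §4 we choose the curve so that a two parameter family of polynomials is stable under the equations. The equations then become a fixed point problem $\sigma^{2r}(s,\rho)=\Psi^r(s,\rho)$. Here $\sigma$ is the Frobenius automorphism of $K$, acting on the coefficients of power series in $\lambda$. Modulo $\lambda$ the problem reads $\sigma^{2r}(s)=s^{p^{2r}}$. Every element of $K$ satisfies this, and that is the source of the parameter $t$.

**1.5. Earlier work and complements.** The Cartier equation of 2.6 is a variant of the correspondence between nilpotent indigenous bundles and deformation data due to Mochizuki [16] and Bouw–Wewers [4]. The modified Frobenius pull back of 2.4 is a version with ramified coefficients of the ones in [16], [15], and [17]. Its reduction is computed as in Deligne–Illusie [9]. Lifting a truncated solution after bounding a cokernel is in the spirit of [20, 1.2], and measuring the cokernel by the dimension of a kernel is in the spirit of [12]. Comparing $\mathbf Z_p[\lambda]$ with $\mathbf F_p[[\lambda]]$ is Krasner's idea of close local fields.

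Frobenius pull back as a self-map of a moduli space of connections is studied in [11] and [1]. Recent boundedness and rigidity results over curves are in [14], [2], and [5]. Jump loci are empty in genus one [19], [6]. We know of no earlier example in which they move. There is no conflict with [10], as $D_t$ is constructed over an algebraically closed field and not over a base of finite type.

We do not treat $p=2$ in Main Theorem A. We do not know if it holds for all curves of genus at least $2$, or if infinitely many $D_t$'s can be defined over finite fields.

One form of boundedness does survive, for all $p$. It is a global analogue of [20, 5.2.1].

**1.6. Main Theorem B.** *Every $F$-isocrystal of rank $n$ over $X_K$ descends to a perfect field of transcendence degree at most $2gn^2$ over $k$.*

For $Y_k$, any such bound must be at least $[n/H]$ (see 5.3).

## §2 Preliminaries

See 2.1 for notations. In 2.2 and 2.3 we prove two lemmas on $\sigma$-linear equations. In 2.4 to 2.6 we study chains of vector bundles on a curve. In 2.7 we define the curve $Y$. Until §6 we assume $p\ge 3$.

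**2.1. Notations and conventions.** For an integer $e\ge2$ let $\Lambda:=W(K)[\lambda]/(\lambda^e-p)$. Let $R_m:=K[\lambda]/(\lambda^m)$; it is $\Lambda/\lambda^m\Lambda$ if $m\le e$. Let $R_m[\varepsilon]$ be the ring of dual numbers over $R_m$. The Frobenius automorphism $\sigma$ of $K$ and $W(K)$ acts on $\Lambda$, $K[[\lambda]]$, and $R_m[\varepsilon]$, and it fixes $\lambda$ and $\varepsilon$. It acts on polynomials in $z$ through their coefficients. By an *Artinian algebra* we mean an Artinian local $\Lambda$-algebra with residue field $K$.

Let $\mathcal Y$ be a smooth projective curve over $\mathbf Z_p$ with special fibre $Y$. For an $\mathbf F_p$-algebra $R$, let $F:Y_R\to Y_R$ and $C$ be the $R$-linear extensions of the Frobenius endomorphism and of the Cartier operator of $Y$. So $C$ kills exact forms, and
$$C(F^*(f)\omega)=fC(\omega),\qquad C(z^{pj+p-1}dz)=z^jdz.$$
For a line bundle $\mathcal N$ we give $F^*\mathcal N$ its canonical connection, and we have $C:\Omega\otimes F^*\mathcal N\to\Omega\otimes\mathcal N$. We also apply $C$ to meromorphic forms. The pull back by the absolute Frobenius of $Y_K$ is $F^*\sigma^*$.

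**2.2. Lemma.** *Let $T(\mathbf v)=U\mathbf v+V\sigma(\mathbf v)$, where $U,V\in M_d(R_m)$. We view $T$ as an endomorphism of the algebraic group $R_m^d=\mathbf G_a^{dm}$ over $K$. Let $\delta:=\dim\operatorname{Ker}(T)$ and let $0\le c\le m$.*

**(a)** *We have $\lambda^\delta R_m^d\subseteq\operatorname{Im}(T)$. If $\delta\le c$, then $\operatorname{Ker}(T)$ has finite image in $R_{m-c}^d$.*

**(b)** *If $\operatorname{Ker}(T)$ has finite image in $R_{m-c}^d$, then $\delta\le cd$.*

**(c)** *The number $\delta$ is at most the length of $\operatorname{Coker}(V)$.*

*Proof:* The cokernel of $T$ and the reduced identity component of its kernel are smooth, connected groups of dimension $\delta$ on which $\lambda$ acts nilpotently. If $Q\neq0$ is such a group, then $\lambda Q$ is a proper connected subgroup and so has smaller dimension. Thus $\lambda^\delta$ kills both groups, and (a) follows. Part (b) holds as $R_m^d\to R_{m-c}^d$ has a kernel of dimension $cd$.

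Let $l$ be the length of $\operatorname{Coker}(V)$. As a $K$-linear map, $V$ has rank $dm-l$. So the equations $T(\mathbf v)=0$ express the $p$-th powers of $dm-l$ coordinates in terms of linear forms and of the $p$-th powers of the other $l$ coordinates. Thus $\operatorname{Ker}(T)$ is finite over $\mathbf A^l$. $\square$

**2.3. Lemma.** *Let $G$ be a $d$-tuple of power series over $\Lambda$ in $2d$ variables. Let $\mathbf x_0\in\lambda\Lambda^d$. Let $T(\mathbf v)$ be the derivative of $G$ at $(\mathbf x_0,\sigma\mathbf x_0)$, applied to $(\mathbf v,\sigma\mathbf v)$. Suppose that*
$$G(\mathbf x_0,\sigma\mathbf x_0)\equiv0\bmod\lambda^{2n+1}\quad\text{and}\quad\lambda^n\Lambda^d\subseteq T(\Lambda^d)+\lambda^{n+1}\Lambda^d .$$
*Then there exists $\mathbf x\equiv\mathbf x_0\bmod\lambda^{n+1}$ such that $G(\mathbf x,\sigma\mathbf x)=0$.*

*Proof:* Suppose $\mathbf x\equiv\mathbf x_0\bmod\lambda^{n+1}$ and $G(\mathbf x,\sigma\mathbf x)\equiv0\bmod\lambda^j$, with $j\ge2n+1$. We choose $\mathbf v\in\lambda^{j-n}\Lambda^d$ such that $T(\mathbf v)\equiv-G(\mathbf x,\sigma\mathbf x)\bmod\lambda^{j+1}$. The derivatives at $\mathbf x$ and $\mathbf x_0$ agree mod $\lambda^{n+1}$, and $2(j-n)\ge j+1$. So $\mathbf x+\mathbf v$ is a solution mod $\lambda^{j+1}$. We iterate and pass to the limit. $\square$

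**2.4. Chains.** Let $p=\varpi\mu$ in $\Lambda$, where $\varpi$ is not a unit. Let $R$ be an Artinian algebra. A *$\varpi$-chain* over $R$ is a quintuple $\mathfrak C=(E,\nabla,E',\alpha,\beta)$, where:

- $E$ and $E'$ are vector bundles of rank $2$ on $\mathcal Y_R$, and $\nabla$ is a connection on $E$;
- $\alpha:E\to E'$ and $\beta:E'\to E$ are maps that in suitable local bases are $\operatorname{diag}(\varpi,1)$ and $\operatorname{diag}(1,\varpi)$.

In these bases the automorphisms of $(E,E',\alpha,\beta)$ are the invertible pairs
$$\begin{pmatrix}a&b\\ \varpi c&d\end{pmatrix},\qquad\begin{pmatrix}a&\varpi b\\ c&d\end{pmatrix}.$$
They form a smooth group scheme over $\Lambda$. We also get a canonical identification $\det E=\det E'$.

We define a bundle with connection $\Phi(\mathfrak C)$. Let $v$ be a local étale coordinate of $\mathcal Y$. Let $\varphi$ be a local lift of $F$ to the $p$-adic completion of $\mathcal Y$, extended $R$-linearly. Locally $\Phi(\mathfrak C)$ is $\varphi^*E'$, with the connection
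$$\varphi^*m\mapsto\mu\,\frac{d\varphi(v)}p\otimes\varphi^*(\alpha\nabla_v\beta m).$$
For a second lift $\tilde\varphi$, we put $b:=(\tilde\varphi(v)-\varphi(v))/p$ and we glue by
$$\tilde\varphi^*m\mapsto\varphi^*m+\mu\sum_{n\ge1}\frac{p^{n-1}}{n!}\,b^n\,\varphi^*(\alpha\nabla_v^n\beta m).$$

Over a $p$-adically complete ring flat over $\Lambda$, these formulas define the usual Frobenius pull back of $E[\frac1p]$, restricted to the lattice $\varphi^*E'$. Locally every chain lifts to such a ring. So $\Phi(\mathfrak C)$ is always well defined and functorial, and its determinant is $\varphi^*\det E$. The maps
$$\varphi^*\alpha:\varphi^*E\to\Phi(\mathfrak C),\qquad\mu\varphi^*\beta:\Phi(\mathfrak C)\to\varphi^*E\tag{1}$$
are horizontal, and their two composites are $p$.

**2.5. The case $\varpi=0$.** Suppose $\varpi=0$ in $R$; so $p=0$ in $R$. Let $L:=\operatorname{Im}(\beta)$, $M:=E/L$, and $\mathcal N:=M\otimes L^{-1}$. Let $\theta\in H^0(\Omega\otimes\mathcal N)$ be the Kodaira–Spencer map $L\to\Omega\otimes M$ induced by $\nabla$. The bundle $E'$ is an extension of $L$ by $M$. To give the chain is the same as to give $(E,\nabla,L)$ and this extension. Let $u\in H^1(\mathcal N)$ be its class.

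Extensions with connection of $F^*L$ by $F^*M$ are classified by $H^1_{\rm dR}(F^*\mathcal N)$. The conjugate spectral sequence gives an exact sequence
$$0\to H^1(\mathcal N)\xrightarrow{F^*}H^1_{\rm dR}(F^*\mathcal N)\xrightarrow{\ C\ }H^0(\Omega\otimes\mathcal N)\to0.\tag{2}$$
The forms $d\varphi(v)/p$ and the functions $b$ of 2.4 define the Deligne–Illusie section $\iota$ of $C$. As $p\ge3$, the terms with $n\ge2$ in 2.4 vanish mod $p$. Thus $\Phi(\mathfrak C)$ is an extension of $F^*L$ by $F^*M$, and its class is
$$[\Phi(\mathfrak C)]=F^*u+\mu\,\iota(\theta).\tag{3}$$

**2.6. Lemma.** *Suppose $p=0$ in $R$. Let $L$, $M$, $L'$, $M'$ be line bundles on $Y_R$ with $L\otimes M=F^*(L'\otimes M')$. Let $h:L\to F^*L'$ be a map whose divisor $S$ is étale over $R$. We consider pairs $(E,\ell)$, where $E$ is an extension with connection of $F^*L'$ by $F^*M'$ and $\ell:L\hookrightarrow E$ is a subbundle that lifts $h$.*

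*The Kodaira–Spencer map defines a bijection from the isomorphism classes of such pairs onto the set of those $\theta\in H^0(\Omega\otimes M\otimes L^{-1})$ which are invertible along $S$ and for which $C(\theta/h^2)$ is regular. Moreover $C([E])=C(\theta/h^2)$.*

*Proof:* Outside $S$, the map $\ell/h$ splits $E$. Let $n$ be a local horizontal generator of $F^*M'$. Let $m$ be the image under the splitting of a local horizontal generator of $F^*L'$. Then $\nabla m=\omega n$ for a meromorphic form $\omega$. Computing $\ell\wedge\nabla\ell$ gives $\omega=\theta/h^2$.

Let $v$ be a local equation of $S$ at one of its points. As $\ell$ is a subbundle, $E$ has near this point a basis $\{n,\,m-(c/v)n\}$ with $c\in R^\times$. The connection is regular in this basis if and only if the polar part of $\omega$ is $-c\,dv/v^2$.

So $\omega$ determines $(E,\ell)$. A form $\omega=\theta/h^2$ occurs if and only if, at each point of $S$, its leading coefficient is a unit and its residue is $0$. The first condition says that $\theta$ is invertible along $S$. The second says that $C(\omega)$ is regular. Finally, the regular connection forms differ from $\omega$ by exact forms. Thus $C([E])=C(\omega)$. $\square$

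**2.7. The curve.** Let
$$N:=p^2-1,\quad a:=p(p+1),\quad A:=pa+2p-1,\quad B:=2pa+p-2,$$
$$w(z):=1+2z^A+z^B.$$
The polynomial $w$ is separable mod $p$. Indeed, at a multiple root we would have $1+2z^A+z^B=0$ and $2z^A+2z^B=0$. So $z^A=-1$ and $z^B=1$, which is impossible as $B$ is odd.

From now on $\mathcal Y$ is the smooth projective curve over $\mathbf Z_p$ with affine equation
$$y^N=w(x^N).$$
Let $z:=x^N$. The group $\Delta:=\boldsymbol\mu_N\times\boldsymbol\mu_N$ acts on $(x,y)$, and the quotient is the $z$-line. Its order is prime to $p$, so taking invariants is exact. The map $F$ intertwines the actions of $\delta\in\Delta$ and $\delta^p$. Thus $F^*$ and $\Phi$ take $\Delta$-equivariant objects to $\Delta$-equivariant objects.

Let $Z$ be the pole divisor of $x$; it is reduced. Along $Z$, the orders of $z$, $y$, and $dz$ are $-N$, $-B$, and $-N-1$. Let $\mathcal O\langle j\rangle$ be the trivial bundle with the trivial connection, linearized so that its invariant rational sections are the functions $y^{-j}f(z)$. It depends only on $j$ mod $N$, and $F^*\mathcal O\langle j\rangle=\mathcal O\langle pj\rangle$. We put
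$$(L_i,M_i):=\begin{cases}\big(\mathcal O(pZ),\ \mathcal O(-pZ)\langle1\rangle\big)&i\text{ even},\\ \big(\mathcal O(Z),\ \mathcal O(-Z)\langle p\rangle\big)&i\text{ odd},\end{cases}\qquad\mathcal N_i:=M_i\otimes L_i^{-1}.$$
We have $L_i\otimes M_i=F^*(L_{i+1}\otimes M_{i+1})$. As $B=N(2p+2)+3p$, comparing orders gives the following facts.

**(i)** For $i$ even, the invariant sections of $\Omega\otimes\mathcal N_i$ are the forms $f(z)dz/y$, with $f$ a polynomial of degree at most $2p+1$.

**(ii)** For $i$ odd, they are the forms $f(z)dz/y^p$, with $f$ a polynomial of degree at most $2a+2$.

**(iii)** The invariant maps $L_i\to F^*L_{i+1}$ are the constants if $i$ is even, and the polynomials in $z$ of degree at most $1$ if $i$ is odd.

**(iv)** We have $H^0(Y,\mathcal N_i)=0$ and $H^1(Y,\mathcal O)^\Delta=0$.

## §3 The transfer principle

In 3.1 and 3.2 we define Cartier systems and state the transfer principle. The proof occupies 3.3 to 3.6. We fix $r\ge1$, and all indices $i$ are taken mod $2r$.

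**3.1. Definition.** Let $R$ be $K[[\lambda]]$, $R_m$, or $R_m[\varepsilon]$. A *Cartier system* over $R$ consists of polynomials $f_i\in R[z]$ that obey the degree bounds of 2.7 (i) and (ii), and of elements $s_i\in R$ for $i$ odd, such that
$$C(wf_i\,dz)=\sigma(f_{i+1})\,dz\qquad(i\text{ even}),\tag{4a}$$
$$f_i'(s_i)=0,\qquad C\Big(\frac{f_i'\,dz}{z-s_i}\Big)=\lambda\,\sigma(f_{i+1})\,dz\qquad(i\text{ odd}).\tag{4b}$$
It is *regular* if no $f_i$ vanishes modulo the maximal ideal of $R$, and if $s_i\,w(s_i)\,f_i(s_i)\,f_i''(s_i)$ is a unit for each odd $i$. We write $\bar s_i\in K$ for the residue of $s_i$.

**3.2. Theorem (Transfer Principle).** *There exists an integer $e$, which depends only on $p$ and $r$, with the following property. For every regular Cartier system over $K[[\lambda]]$, there exists a $p$-divisible group $D$ over $Y_K$ of height $4re$ such that for $P\in Y(K)$:*

**(a)** *if $z(P)$ is one of the $\bar s_i$'s, then $D_P$ has $p$-rank $0$;*

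**(b)** *otherwise $D_P$ has slopes $0$ and $1-\frac1{2e}$, each with multiplicity $2re$.*

The value of $e$ is chosen in 3.5.

**3.3. The chains of a Cartier system.** Let $R$ be $R_m$ or $R_m[\varepsilon]$, with $m<e$. Given $f_i$'s and $s_i$'s over $R$, we put
$$(\theta_i,h_i,\mu_i):=\begin{cases}(f_i\,dz/y,\ 1,\ 1)&i\text{ even},\\ (f_i\,dz/y^p,\ z-s_i,\ \lambda)&i\text{ odd},\end{cases}\qquad\varpi_{i+1}:=p/\mu_i\in\Lambda.$$
All $\varpi_i$'s vanish in $R$. We have $y^{-1}=y^{-p^2}w$. Also $f_i\,dz/(z-s_i)^2$ differs from $f_i'\,dz/(z-s_i)$ by an exact form, and it has residue $f_i'(s_i)$ at $z=s_i$. So (4a) and (4b) are together equivalent to
$$C(\theta_i/h_i^2)=\mu_i\,\sigma(\theta_{i+1})\qquad\text{for all }i.\tag{5}$$

We now start from a regular Cartier system over $R$. The divisor of $h_i$ is étale over $R$, and $\theta_i$ is invertible along it. Lemma 2.6 gives an equivariant extension with connection $E_i$ of $F^*L_{i+1}$ by $F^*M_{i+1}$. It has $L_i$ as a subbundle, with Kodaira–Spencer map $\theta_i$. By (2) and (5), there exist unique classes $u_i\in H^1(Y_R,\mathcal N_i)^\Delta$ such that
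$$[E_i]=F^*\sigma(u_{i+1})+\mu_i\,\iota(\sigma\theta_{i+1}).$$
Let $\mathfrak C_i$ be the equivariant $\varpi_i$-chain defined by $(E_i,\nabla,L_i)$ and $u_i$. By (3), we have equivariant horizontal isomorphisms
$$E_i\cong\Phi(\sigma^*\mathfrak C_{i+1})\tag{6}$$
compatible with determinants. This construction commutes with reductions of $R$.

**3.4. Deformations.** We fix a regular Cartier system over $K[[\lambda]]$. Let $\bar{\mathfrak C}_i$ and $\bar E_i$ be the objects defined by its reduction mod $\lambda$. On Artinian algebras we consider two functors. The functor $\mathcal P_i$ classifies equivariant deformations of $\bar{\mathfrak C}_i$ as a $\varpi_i$-chain. The functor $\mathcal M_i$ classifies equivariant deformations of $(\bar E_i,\nabla)$. In both cases the determinant, with its connection, is fixed to be $L_i\otimes M_i$.

**3.4.1. Lemma.** *These deformations have no non-trivial automorphisms. Both $\mathcal P_i$ and $\mathcal M_i$ are pro-represented by power series rings over $\Lambda$, in the same number $d_i$ of variables. This number depends only on $p$ and on the parity of $i$.*

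*Proof:* Let $\mathfrak g:=\mathfrak{sl}(\bar E_i)$. Let $\mathfrak b\subset\mathfrak g$ be the stabilizer of $L_i$, and let $\mathfrak n=\mathcal N_i^{-1}$ be its nilpotent radical. Let $\mathfrak i$ be the bundle of traceless infinitesimal automorphisms of $(E,E',\alpha,\beta)$ for the chain $\bar{\mathfrak C}_i$. By 2.4 we have an exact sequence $0\to\mathcal N_i\to\mathfrak i\to\mathfrak b\to0$. Automorphisms, deformations, and obstructions are given by the $\Delta$-invariants in $\mathbb H^0$, $\mathbb H^1$, and $\mathbb H^2$ of the complexes
$$\mathfrak i\xrightarrow{\nabla}\Omega\otimes\mathfrak g\quad(\text{for }\mathcal P_i),\qquad\mathfrak g\xrightarrow{\nabla}\Omega\otimes\mathfrak g\quad(\text{for }\mathcal M_i).$$

We check that a section $\xi\in H^0(\mathfrak g)$ with $\nabla\xi\in\Omega\otimes\mathfrak n$ is zero. As $H^0(\mathcal N_i)=0$, it preserves $L_i$, and it acts on $L_i$ by a constant $c$. The image of $\nabla\xi$ in $\Omega\otimes\mathfrak g/\mathfrak b$ is $\pm2c\bar\theta_i$. As $\bar\theta_i\ne0$, we get $c=0$, i.e. $\xi\in H^0(\mathfrak n)$. The image of $\nabla\xi$ in $\Omega\otimes\mathfrak b/\mathfrak n$ is then $\pm\xi\bar\theta_i$. So $\xi=0$.

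This and 2.7 (iv) show that $\mathbb H^0$ vanishes for both complexes. For the trace form on $\mathfrak g$ we have $\mathfrak b^\perp=\mathfrak n$. So by Serre duality, $\mathbb H^2$ of the first complex is dual to the space of the sections $\xi$ just considered, and thus it vanishes. The $\mathbb H^2$ of the second complex is a quotient of it.

Schlessinger's criterion now gives the power series rings. The bundles $\mathfrak i$ and $\mathfrak g$ both have filtrations with graded pieces $\mathcal N_i$, $\mathcal O$, and $\mathcal N_i^{-1}$. So the invariant Euler characteristics of the two complexes are equal and depend only on $\mathcal N_i$. $\square$

Let $d:=\sum_id_i$; it depends only on $p$ and $r$. We choose coordinates on all $\mathcal P_i$'s and $\mathcal M_i$'s. Forgetting $E'$ defines a morphism $\mathcal P_i\to\mathcal M_i$. By (6) mod $\lambda$, the functor $\Phi$ defines a morphism $\sigma^*\mathcal P_{i+1}\to\mathcal M_i$. Taking their differences, we get a $d$-tuple $G$ of power series over $\Lambda$ in $2d$ variables.

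Let $R$ be a quotient of $\Lambda$, or let $R=R_m[\varepsilon]$ with $m<e$. A point $\mathbf x\in\prod_i\mathcal P_i(R)$ satisfies
$$G(\mathbf x,\sigma\mathbf x)=0\tag{7}$$
if and only if its chains admit isomorphisms (6) that lift the given ones mod the maximal ideal. These isomorphisms are then unique.

**3.5. The linear estimate.** We put
$$c:=r(2p+2),\qquad n:=c(d+1),\qquad m:=2n+1,\qquad e:=m+1.$$
By 3.3, our Cartier system gives a solution of (7) over $R_m$. Let $\mathbf x_0\in\lambda\Lambda^d$ lift it, and let $T$ be as in 2.3. The kernel of $T$ mod $\lambda^m$ is the set of solutions of (7) over $R_m[\varepsilon]$ that lift $\mathbf x_0$ mod $\lambda^m$.

**3.5.1. Claim.** *Every such solution comes from a Cartier system over $R_m[\varepsilon]$ that lifts the given system over $R_m$.*

To check this, let $(\mathfrak C_i)$ be the chains of a solution. The subbundle $\operatorname{Im}(\beta)$ of $E_i$ is an equivariant deformation of $L_i$. By 2.7 (iv) we can identify it with $L_i$, compatibly with the identification mod $\varepsilon$. The determinant then identifies the quotient with $M_i$.

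By (6) and 2.5, $E_i$ is an extension of $F^*L_{i+1}$ by $F^*M_{i+1}$. By 2.7 (iii), the resulting map $L_i\to F^*L_{i+1}$ is $(1+\varepsilon c_i)h_i$. Here $c_i\in R_m$, and $h_i$ is $1$ or is of the form $z-s_i$ with $s_i\in R_m[\varepsilon]$.

If we multiply the identifications by $1+\varepsilon t_i$, then $c_i$ changes into $c_i+t_i-\sigma(t_{i+1})$. As $\sigma^{2r}-1$ is surjective on $R_m$, we can assume that all $c_i$'s are $0$. By (3) and 2.6, the Kodaira–Spencer maps $\theta_i$ satisfy (5). So they define a Cartier system. By the uniqueness parts of 2.6 and 3.3, its chains are the $\mathfrak C_i$'s. This proves the Claim.

We write such a Cartier system as $(f_i+\varepsilon g_i,\ s_i+\varepsilon b_i)$, where $(f_i,s_i)$ is the given system over $R_m$. For $i$ odd, (4b) gives $g_i'(s_i)+f_i''(s_i)b_i=0$. As $f_i''(s_i)$ is a unit, $b_i$ is an $R_m$-linear function of $g_i$. Thus the $g_i$'s satisfy equations
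$$\mu_i\,\sigma(g_{i+1})=U_i(g_i),$$
where the $U_i$'s are $R_m$-linear. We keep only the coefficients allowed by the degree bound on $g_{i+1}$. We get a square system as in 2.2.

The factor $\mu_i=\lambda$ occurs for $r$ values of $i$, and for each of them $g_{i+1}$ has $2p+2$ coefficients. So the matrix $V$ of this system has a cokernel of length $c$. By 2.2 (c) and (a), the $g_i$'s have only finitely many reductions mod $\lambda^{m-c}$.

By the Claim, the kernel of $T$ mod $\lambda^m$ therefore has finite image in $R^d_{m-c}$. By 2.2 (b), its dimension is at most $cd\le n$. By 2.2 (a) we get
$$\lambda^n\Lambda^d\subseteq T(\Lambda^d)+\lambda^m\Lambda^d.$$
So Lemma 2.3 applies, and (7) has a solution over $\Lambda$.

**3.6. End of the proof of 3.2.** The solution gives chains $\mathfrak C_i$ over the $p$-adic completion of $\mathcal Y_\Lambda$. They lift the $\bar{\mathfrak C}_i$'s and satisfy (6). We forget the action of $\Delta$, and we view $\mathcal E:=\bigoplus_iE_i$ as a bundle with connection of rank $4re$ on the completion of $\mathcal Y_{W(K)}$.

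Each $\bar E_i$ is an extension of Frobenius pulls back, and $\lambda$ is nilpotent mod $p$. So the connection is topologically quasi-nilpotent, and $\mathcal E$ is a crystal over $Y_K$. By (1) and (6) we get horizontal maps
$$\mathsf F:\varphi^*\sigma^*E_{i+1}\to E_i,\qquad\mathsf V:E_i\to\varphi^*\sigma^*E_{i+1}$$
whose composites are $p$. Thus $\mathcal E$ is a Dieudonné crystal. Over a smooth scheme over a perfect field, every Dieudonné crystal comes from a $p$-divisible group [7, Main Theorem 1]. Let $D$ be the one that gives $\mathcal E$.

Modulo $\lambda$, the map $\mathsf F$ is the composite
$$F^*\sigma^*\bar E_{i+1}\twoheadrightarrow F^*M_{i+1}\hookrightarrow\bar E_i.$$
The composite $F^*M_{i+1}\to\bar E_i\to M_i$ vanishes exactly where the lines $F^*M_{i+1}$ and $L_i$ coincide, i.e. on the divisor of $\bar h_i$. If $z(P)=\bar s_i$ for some odd $i$, then $\mathsf F$ is therefore nilpotent on $\mathcal E_P/\lambda\mathcal E_P$. So (a) holds.

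Otherwise $\mathsf F^{2r}$ has stable rank $1$ on each $\bar E_{i,P}$. Thus on the $\Lambda$-module $E_{i,P}$ of rank $2$, one slope of $\mathsf F^{2r}$ is $0$. The other one is the $p$-adic valuation of $\prod_i\varpi_i$, which is $r(2-\frac1e)$. Dividing by $2r$ gives (b). $\square$

## §4 A Cartier system whose zeros move

In 4.1 we find a family of polynomials that is stable under (4a) and (4b). In 4.2 we solve the resulting fixed point problem. Let $\gamma:=-\frac12\in\mathbf F_p^\times$. From now on $r$ is the order of $\gamma$.

Let $\mathcal A:=\mathbf F_p[s,s^{-1}][[\rho]]$ and $\xi:=s^{-p}$. We define polynomials $\kappa$ and $\Gamma$ over $\mathcal A$ by
$$\kappa(s,\rho):=\sum_{j=0}^{p}(\xi z)^j+\rho\sum_{j=p+1}^{2p+1}(\xi z)^j,\qquad\Gamma(s,\rho)\,dz:=C\big(w\,\kappa(s,\rho)\,dz\big).$$
Here $C$ is $\mathcal A$-linear, and primes denote derivatives in $z$.

**4.1. Lemma.** *The polynomial $\Gamma$ has degree at most $2a+2$. There exist $s_+,\eta\in\mathcal A^\times$ and $b\in\mathcal A$ such that:*

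**(a)** *$s_+\equiv\gamma s^{p^2}\bmod\rho$, $\ \Gamma'(s_+)=0$, and $\Gamma''(s_+)\in\mathcal A^\times$;*

**(b)** *$b$, $\Gamma(s_+)$, and $w(s_+)$ are non-zero mod $\rho$;*

**(c)** *$C\big(\Gamma'\,dz/(z-s_+)\big)=\rho\,\eta\,\kappa(s_+,\rho b)\,dz$.*

*Proof:* Let $\zeta:=\xi^pz$. The three terms $1$, $2z^A$, and $z^B$ of $w$ pick out the terms of $\kappa$ whose degrees are congruent mod $p$ to $-1$, $0$, and $1$ (respectively). We get
$$\Gamma=\xi^{p-1}(1+\rho\zeta)+2z^{a+1}(1+\zeta+\rho\zeta^2)+\xi z^{2a}(1+\rho\zeta+\rho\zeta^2).$$
As $p$ divides $a$, we have
$$\Gamma'=\rho\,\xi^{2p-1}+2z^a(1+2\zeta+3\rho\zeta^2)+\rho\,\xi^{p+1}z^{2a}(1+2\zeta).\tag{8}$$
Modulo $\rho$, the element $\gamma s^{p^2}$ is a simple root of (8), and the derivative at it is a unit. Hensel's lemma gives $s_+$ and (a).

Let $\zeta_+:=\xi^ps_+$. Let $Q_0$, $Q_1$, $Q_2$ be the values at $z=s_+$ of the three summands of (8). The equation $Q_0+Q_1+Q_2=0$ shows that $1+2\zeta_+=\rho v$, where $v\in\mathcal A$ and
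$$v\equiv-\tfrac34-\tfrac12\,\xi^{2p-1}s_+^{-a}\bmod\rho.$$
So $v\not\equiv0\bmod\rho$. The key point is that $Q_2=\rho^2\xi^{p+1}s_+^{2a}v$ is divisible by $\rho^2$, while $Q_0$ is $\rho$ times a unit.

We write $\Gamma'=\sum_lc_lz^l$. The coefficient of $z^jdz$ in $C(\Gamma'dz/(z-s_+))$ is
$$s_+^{-p(j+1)}\sum_{l\ge p(j+1)}c_l\,s_+^l.$$
The second summand of (8) has its degrees in $[a,a+2]$, and the third one in $[2a,2a+1]$. As $a=p(p+1)$, the last sum is
$$Q_1+Q_2=-Q_0\ \ \text{ if }0\le j\le p,\qquad Q_2\ \ \text{ if }p+1\le j\le2p+1,$$
and it is $0$ for larger $j$. Thus (c) holds with
$$\eta:=-\xi^{2p-1}s_+^{-p},\qquad b:=-\frac{Q_2}{\rho\,Q_0}=-\xi^{2-p}s_+^{2a}\,v.$$

We have $b\not\equiv0\bmod\rho$. Also $\Gamma(s_+)\equiv\xi^{p-1}+s_+^{a+1}+\xi s_+^{2a}\bmod\rho$, and these three monomials have distinct degrees in $s$. Finally $w(\gamma s^{p^2})\ne0$. So (b) holds. $\square$

**4.2. Proposition.** *For all $t_0\in K^\times$ outside a finite subset of $\overline{\mathbf F}_p$ that does not depend on $K$, there exists a regular Cartier system over $K[[\lambda]]$ such that*
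$$\{\bar s_i\mid i\text{ odd}\}=\{\gamma^jt_0^p\mid j\in\mathbf Z/r\mathbf Z\}.$$

*Proof:* The three elements of 4.1 (b) are, mod $\rho$, non-zero Laurent polynomials in $s$ over $\mathbf F_p$. We require that they do not vanish at $s=\gamma^jt_0^{p^{2j}}$ for $0\le j<r$. This excludes finitely many $t_0$'s, all algebraic over $\mathbf F_p$.

Let $\Psi(s,\rho):=(s_+,\rho b)$ and $q:=p^{2r}$. As $\gamma^r=1$, the $r$-th iterate of $\Psi$ has the form
$$\Psi^r(s,\rho)=(s^q+\rho\Psi_1,\ \rho\Psi_2),\qquad\Psi_1,\Psi_2\in\mathcal A,\quad\Psi_2(t_0,0)\ne0.$$
We look for series $s=\sum_{n\ge0}t_n\lambda^n$ and $\rho=\lambda\nu$, with $\nu=\sum_{n\ge0}\nu_n\lambda^n$ a unit, such that $\sigma^{2r}(s,\rho)=\Psi^r(s,\rho)$. This means that
$$\sigma^{2r}(s)=s^q+\lambda\nu\,\Psi_1(s,\lambda\nu),\qquad\sigma^{2r}(\nu)=\nu\,\Psi_2(s,\lambda\nu).\tag{9}$$

Modulo $\lambda$, the first equation is the identity $t_0^q=t_0^q$. The second one is solved by any $\nu_0$ with $\nu_0^{q-1}=\Psi_2(t_0,0)$. For $n\ge1$, the coefficient of $\lambda^n$ in the first equation gives $t_n^q$ in terms of the $t_j$'s and $\nu_j$'s with $j<n$. The coefficient of $\lambda^n$ in the second equation then gives $\nu_n^q-\Psi_2(t_0,0)\nu_n$ in terms of quantities already found. As $K$ is algebraically closed, (9) has a solution.

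The map $\Psi$ commutes with $\sigma$. So the pairs
$$P_j=(s^{(j)},\rho^{(j)}):=\sigma^{-2j}\Psi^j(s,\rho)$$
depend only on $j$ mod $r$, and $\Psi(P_j)=\sigma^2(P_{j+1})$. We have $s^{(j)}\equiv\gamma^jt_0\bmod\lambda$, and $\rho^{(j)}/\lambda$ is a unit. The map $c\mapsto\sigma^{2r}(c)/c$ is surjective on $K[[\lambda]]^\times$. So there exist units $c_j$, indexed by $j\in\mathbf Z/r\mathbf Z$, such that
$$\sigma^2(c_{j+1})=c_j\,\eta(P_j)\,\rho^{(j)}/\lambda.$$
We put
$$f_{2j}:=c_j\kappa(P_j),\qquad f_{2j+1}:=\sigma^{-1}\big(c_j\Gamma(P_j)\big),\qquad s_{2j+1}:=\sigma^{-1}\big(s_+(P_j)\big)=\sigma\big(s^{(j+1)}\big).$$

Equation (4a) holds by the definition of $\Gamma$. Equation (4b) follows from 4.1 (a) and (c) and from the choice of the $c_j$'s. The system is regular by 4.1 (a) and the choice of $t_0$. Finally $\bar s_{2j+1}=\gamma^{j+1}t_0^p$. $\square$

## §5 Proof of Main Theorem A and applications

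In 5.1 and 5.2 we prove 1.2 and 1.3. In 5.3 we get the lower bound mentioned after 1.6.

**5.1. Proof of 1.2.** Let $Y$ be as in 2.7, let $\pi:=z^r$, and let $H:=4re$, with $e$ as in 3.2. Let $\Sigma$ consist of $0$ and of the $pr$-th powers of the values excluded in 4.2.

For $t\in K\setminus\Sigma$ we choose $t_0$ such that $t_0^{pr}=t$. The elements $\gamma^jt_0^p$ are exactly the $r$-th roots of $t$. We apply 3.2 to the Cartier system of 4.2. The resulting group $D_t$ has the required properties. $\square$

**5.2. Proof of 1.3.** If an $F$-isocrystal descends to $k$, then its jump locus consists of $k$-valued points. For $t\notin k$, the set $\pi^{-1}(t)$ is non-empty and contains no such point. The same holds for its preimage in a finite cover of $Y_k$. This proves (a).

The sets $\pi^{-1}(t)$, with $t\in k\setminus\Sigma$, are pairwise disjoint. The locus where the $p$-rank of $D$ is $0$ is an isogeny invariant, and it is determined by $D[p]$. This proves (b).

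For (c) we use the theorem of Bogomolov and Tschinkel [3, Theorem 1.7]: if $p\ge5$ and $X$ is hyperelliptic of genus at least $2$ over $\overline{\mathbf F}_p$, then every projective curve over $\overline{\mathbf F}_p$ is dominated by a finite étale cover of $X$. So we have a finite étale morphism $\psi:X'\to X$ and a surjection $\tau:X'\to Y_k$.

The $p$-divisible group $\psi_*\tau^*D_t$ has height $H\deg(\psi)$. Its fibre at a point is the product of the fibres of $\tau^*D_t$ above this point. So its Newton polygon and its $p$-rank both jump exactly on $\psi(\tau^{-1}(\pi^{-1}(t)))$. This set contains no $k$-valued point if $t\notin k$. A given point lies in it for only finitely many $t$. The arguments for (a) and (b) now apply. $\square$

**5.3. Remark.** Let $t_1,\dots,t_l\in K$ be algebraically independent over $k$. The jump locus of $D_{t_1}\times\dots\times D_{t_l}$ is $\bigcup_j\pi^{-1}(t_j)$. So if its $F$-isocrystal descends to $K_0$, then all $t_j$'s are algebraic over $K_0$. Adding a constant étale factor, we get $F$-isocrystals of any rank $n$ that do not descend to a field of transcendence degree less than $[n/H]$ over $k$.

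## §6 Proof of Main Theorem B

In this section $p$ is any prime. The idea is that the Frobenius structure forces a field of definition of the connection to have a perfect residue field. For a perfect field $K_0$ let $B(K_0):=W(K_0)[\frac1p]$.

**6.1. Framed connections.** We choose a smooth projective lift $\mathcal X$ of $X$ to $W(k)$, and a section $o$ of it. By GAGA, an $F$-isocrystal of rank $n$ over $X_K$ gives a bundle with connection $\mathcal V$ on $\mathcal X_{B(K)}$, together with an isomorphism $\varphi^*\sigma^*\mathcal V\cong\mathcal V$. Here $\varphi^*$ is defined by local lifts of the relative Frobenius over $W(k)$ and by Taylor series. Near $o$ we take a lift compatible with $o$. By Dieudonné's classification, the fibre $\mathcal V_o$ has a basis in which the Frobenius has a matrix $\mathbf b\in\mathbf{GL}_n(\mathbf Q_p)$.

Connections of rank $n$ with a basis of the fibre at $o$ have a fine moduli scheme of finite type over $B(k)$. This is [18, Theorem 6.13], whose construction works over any field of characteristic $0$. Over $\mathbf C$ this scheme is analytically isomorphic to the space of representations of the fundamental group in $\mathbf{GL}_n$ [18, Theorem 7.1]. So its dimension is at most $2gn^2$.

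Let $\mathbb L\subseteq B(K)$ be the residue field of the point defined by the framed connection $\mathcal V$. Its transcendence degree over $B(k)$ is at most $2gn^2$. Let $\hat{\mathbb L}$ be its closure in $B(K)$, and let $K_0\subseteq K$ be the residue field of $\hat{\mathbb L}$. Algebraically independent elements of $K_0$ over $k$ lift to algebraically independent elements of $\mathbb L$ over $B(k)$. Thus $K_0$ has transcendence degree at most $2gn^2$ over $k$.

**6.2. End of the proof.** The framed connection $\mathcal V$ is defined over $\hat{\mathbb L}$. As $\hat{\mathbb L}$ is closed in $B(K)$, the Taylor series that define $\varphi^*\mathcal V$ converge over $\hat{\mathbb L}$. So $\varphi^*\mathcal V$, which is a framed connection on $(\sigma^{-1})^*\mathcal X$, is also defined over $\hat{\mathbb L}$.

The Frobenius structure identifies $(\sigma^{-1})^*\mathcal V$ with $\varphi^*\mathcal V$, up to the change of basis given by $\mathbf b$. The moduli point of $(\sigma^{-1})^*\mathcal V$ has residue field $\sigma^{-1}(\mathbb L)$. Thus $\sigma^{-1}(\mathbb L)\subseteq\hat{\mathbb L}$, and by continuity $\sigma^{-1}(\hat{\mathbb L})\subseteq\hat{\mathbb L}$. So $K_0$ is perfect. As $\hat{\mathbb L}$ is complete and has $p$ as a uniformizer, we get $\hat{\mathbb L}=B(K_0)$.

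Both $\mathcal V$ and $\varphi^*\sigma^*\mathcal V$ are therefore defined over $B(K_0)$. The Frobenius structure is the unique horizontal map between them whose value at $o$ is $\mathbf b$. Horizontal maps commute with extension of the field of constants, so this map is also defined over $B(K_0)$. Thus the $F$-isocrystal descends to $K_0$. $\square$
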